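\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\Aff{{\mathbb A}}
\newcommand\PP{{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\dd{{\mathrm d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Sumsets with cubes and higher powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathscr A\subset\NN$ have exponential density $\delta$, and let $\delta_k$ be the exponential density of the numbers $x^k+a$ with $x\in\NN$, $a\in\mathscr A$. From the weak Bombieri--Lang conjecture over $\QQ$, a proof of which has recently been announced, we deduce that $\delta_3\ge\min(\delta+\frac13,\frac23+\frac13\delta)$. This is best possible for $\delta\le\frac12$. It improves the bounds of Davenport and of Br\"udern and Rydin Myerson for $\frac13<\delta<\frac23$. Without that input, we extend the theorem of the latter authors to all $k\ge4$, and we prove their expander conjecture in a range beyond $\delta\le1/k$ for all $k\ge69$.
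\end{abstract}

\maketitle

\section{Introduction}

Let $\mathscr A$ be an infinite set of natural numbers, and let $k\ge2$. We ask how much larger than $\mathscr A$ the set
$$\mathscr B_k=\{x^k+a:\ x\in\NN,\ a\in\mathscr A\}$$
has to be. Size is measured by the exponential density
$$\delta(\mathscr A)=\limsup_{N\to\infty}\frac{\log\#(\mathscr A\cap[1,N])}{\log N},$$
and we write $\delta=\delta(\mathscr A)$ and $\delta_k=\delta(\mathscr B_k)$. Counting pairs $(x,a)$ gives $\delta_k\le\delta+1/k$. The \emph{expander conjecture} of Br\"udern and Rydin Myerson \cite{BM} asserts that
\begin{equation}\label{conj}
\delta_k=\min(\delta+1/k,\,1).
\end{equation}
A divisor estimate proves this for $\delta\le1/k$. For cubes, Davenport \cite{D} and Br\"udern and Rydin Myerson \cite{BM} obtained, respectively,
\begin{equation}\label{old}
\delta_3\ge\frac13\Big(1+\frac{4\delta}{1+\delta}\Big)\quad\Big(\delta\ge\frac13\Big)
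\qquad\text{and}\qquad
\delta_3\ge\min\Big(1,\frac13+\frac56\delta\Big).
\end{equation}
The second bound is the stronger one for $\frac35<\delta<1$. Thus the cubic case of \eqref{conj} is known for $\delta\le\frac13$ and for $\delta\ge\frac45$.

Our improvement of \eqref{old} rests on the weak Bombieri--Lang conjecture over $\QQ$.

\medskip\noindent
\textbf{(BL)} \emph{On a variety of general type and positive dimension over $\QQ$, the rational points are not Zariski dense.}
\medskip

Huang and Yu \cite[Section 1]{HY} report that (BL) is now Theorem 1.1 of a preprint by Davidson and Wooley \cite{DW}, where it is derived from another very recent preprint. They use it as an established result. We have not checked that proof, and we know \cite{DW} only through \cite{HY}. We therefore mark every statement that depends on (BL). A reader who accepts \cite[Theorem 1.1]{DW} may omit the words ``Assume (BL)'' throughout.

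\begin{thm}\label{T1}
Assume {\rm(BL)}. If $\delta\le\frac12$, then $\delta_3=\delta+\frac13$. If $\delta\ge\frac12$, then $\delta_3\ge\frac23+\frac13\delta$.
\end{thm}

This exceeds both bounds in \eqref{old} for $\frac13<\delta<\frac23$. At $\delta=\frac12$ the lower bound $\frac79$ is replaced by the exact value $\frac56$, and at $\delta=\frac35$ the lower bound rises from $\frac56$ to $\frac{13}{15}$. We do not settle \eqref{conj} for $\frac12<\delta<\frac45$, and for $\delta\ge\frac23$ we do not improve on \cite{BM}.

Theorem \ref{T1} comes from an estimate for finite sets that holds for all exponents. For a set $\mathscr Z$ of $Z\ge1$ integers and $P\in\NN$, put
$$\Theta(\mathscr Z,P)=\#\{x^k+z:\ 1\le x\le P,\ z\in\mathscr Z\}.$$

\begin{thm}\label{T2}
Assume {\rm(BL)}, and let $k\ge3$. Then, uniformly in $\mathscr Z$ and $P$,
$$\Theta(\mathscr Z,P)\gg\min\big(PZ,\ P^{2-\eps}Z^{1-2/k}\big).$$
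Consequently, \eqref{conj} holds for $\delta\le\frac12$, and $\delta_k\ge\delta+2(1-\delta)/k$ for $\delta\ge\frac12$.
\end{thm}

The closest earlier work is \cite{DW} and \cite{HY}. Davidson and Wooley deduce from (BL) that a diagonal equation of degree $k$ in $k$ variables has $O(P^\eps)$ solutions up to $P$ off a fixed hypersurface, uniformly in the constant term; see \cite[Theorem C]{HY}. Huang and Yu combine this with a count of walks to study discrete fractional integrals. For even $k$, Theorem \ref{T2} can be read off from the proof of their Proposition 2.2. For odd $k$, that argument reaches \eqref{conj} only for $\delta\le(k-1)/(2k)$, which for cubes is the classical range.

To go further we count trees in place of walks. If the sums $x^3+z$ coincide often, then a typical $z\in\mathscr Z$ has many neighbours $z+x^3-y^3$ in $\mathscr Z$. A common neighbour of three given elements yields a solution of a system
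\begin{equation}\label{pair}
x_0^3-y_0^3+x_1^3-y_1^3=h_1,\qquad x_0^3-y_0^3+x_2^3-y_2^3=h_2.
\end{equation}
We show that the variety \eqref{pair} carries a volume form with at most simple poles at infinity. A product of any number of such varieties then becomes of general type when it is cut by two hyperplanes, and (BL) applies.

Our remaining two theorems are independent of (BL). For large $k$ the determinant method can take its place, in a shorter range. For $2\le s\le k/2$ write
\begin{equation}\label{theta}
\theta(k,s)=\sum_{j=1}^{2s-1}j\,(k-2s+2)^{-1/j},\qquad
\lambda_k=\max_{2\le s\le k/2}\big(s-\theta(k,s)\big).
\end{equation}

\begin{thm}\label{T3}
Let $k\ge4$. Then \eqref{conj} holds for $\delta\le\lambda_k/k$. One has $\lambda_k>1$ for $k\ge69$, and $\lambda_k\ge(\frac12+o(1))\log k/\log\log k$ as $k\to\infty$.
\end{thm}

For dense sets we extend the second bound in \eqref{old} to all higher powers.

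\begin{thm}\label{T4}
Let $k\ge4$, and define $\sigma$ by $\sigma^{-1}=\min\big(2^{k-2},(k-1)(k-2)\big)$. Then
$$\delta_k\ge\min\Big(1,\ \frac1k+\frac{k-1+\sigma}{k}\,\delta\Big).$$
In particular, $\delta_4=1$ for $\delta\ge\frac{12}{13}$, and $\delta_5=1$ for $\delta\ge\frac{32}{33}$.
\end{thm}

With $k=3$ this formula is the theorem of \cite{BM}, and our proof follows the plan of that paper, including its use of a coprimality condition. It is remarked there that an extension should be possible, and that another route should give $\delta_k=1$ for $1-\delta\le2k^{-3}$. Our range is longer than this for $k\le6$, and about half as long for large $k$.

Sections 2 and 3 draw the consequences of (BL) that we need. Sections 4 and 5 prepare for Theorems \ref{T3} and \ref{T4}. All four theorems are proved in Section 6.

Statements involving $\eps$ are asserted for every $\eps>0$. Implicit constants may depend on $k$, $\eps$ and other data declared to be fixed. We write $e(\alpha)=\exp(2\pi\mathrm i\alpha)$. Varieties are geometrically irreducible. A variety is of general type if the canonical divisor of a smooth projective model is big; a point counts as being of general type.

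\section{Rational points: uniformity in families}

We need a form of (BL) that is uniform in the coefficients. The method is that of Caporaso, Harris and Mazur \cite{CHM} and of Abramovich and Voloch \cite{AV}. We begin with a standard fact about subvarieties through a generic point.

\begin{lemma}\label{L21}
Let $\Omega_0\subset\Omega$ be algebraically closed fields of characteristic $0$, and let $V$ be a smooth projective variety over $\Omega_0$. Let $Y$ be a closed subvariety of $V_\Omega$ that lies in no proper closed subset defined over $\Omega_0$, and let $\nu:\tilde Y\to V_\Omega$ be a desingularisation of $Y$. Then $K_{\tilde Y}-\nu^*K_V$ is linearly equivalent to an effective divisor. If $V$ is of general type, then so is $Y$.
\end{lemma}

\begin{proof}
Spread $\tilde Y$ out to a smooth family $\mathscr Y\to T$ over a smooth $\Omega_0$-variety, so that $\nu$ extends to a morphism $\mathscr Y\to V$. By hypothesis this morphism is dominant, so its differential is generically surjective. On $\tilde Y$, the tangent bundle of $\mathscr Y$ contains that of $\tilde Y$ with trivial quotient. Choose $\dim V-\dim Y$ basis vectors of this quotient that generically span the normal space of $Y$ in $V$. The preimage of their span is a bundle with determinant $-K_{\tilde Y}$, and its map to the pull-back of the tangent bundle of $V$ is generically an isomorphism. The determinant of this map gives the first claim.

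If $K_V$ is big, then a multiple of it is the sum of an ample and an effective divisor, both defined over $\Omega_0$. The latter does not contain $Y$. Hence $\nu^*K_V$ is big, and so is $K_{\tilde Y}$.
\end{proof}

The last assertion is birational, so it does not require $V$ to be smooth or projective. We also use two published theorems on complex varieties.

\smallskip\noindent
(A) \emph{If $\mathscr Y\to T$ is a smooth projective family of positive dimensional varieties of general type over an irreducible base, then some fibred power $\mathscr Y^n_T$ has a dominant rational map to a positive dimensional variety of general type} (Abramovich \cite[Theorem 0.1]{A}).

\smallskip\noindent
(V) \emph{If $W'\dashrightarrow W$ is dominant, and if $W$ and the components of the geometric generic fibre are of general type, then $W'$ is of general type} (Viehweg \cite{Vi}, after Stein factorisation).
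\smallskip

By specialisation, (A) also holds over $\overline\QQ$.

\begin{lemma}\label{L22}
Assume {\rm(BL)}. If the family in {\rm(A)} is defined over $\QQ$, then for some $n$ the rational points are not dense in $\mathscr Y^n_T$.
\end{lemma}

\begin{proof}
Take $n$ as in (A), and put $X=\mathscr Y^n_T$. Then $\overline\QQ(X)$ contains the function field $M\ne\overline\QQ$ of a variety of general type. We have to descend to $\QQ$.

The compositum of two such subfields is again of general type. Indeed, it is the function field of a subvariety $W'\subset W_1\times W_2$ that dominates both factors, where $W_1$ and $W_2$ are of general type. Lemma \ref{L21}, applied in $W_2$, shows that the components of the geometric generic fibre of $W'\to W_1$ are of general type. Now use (V).

Hence the compositum of the finitely many Galois conjugates of $M$ is of general type. It is Galois stable, and so it equals $\overline\QQ(W)$ for a variety $W$ over $\QQ$ with $\QQ(W)\subset\QQ(X)$. If $X(\QQ)$ were dense, then $W(\QQ)$ would be dense, contrary to (BL).
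\end{proof}

\begin{lemma}\label{L23}
Assume {\rm(BL)}. Let $\Psi:\Aff^m\to\Aff^l$ be a dominant polynomial map over $\QQ$, and suppose that every component of its geometric generic fibre is of general type. Then there are a non-zero polynomial $G\in\ZZ[x_1,\dots,x_m]$ and a number $C$ such that each fibre of $\Psi$ contains at most $C$ rational points with $G\ne0$.
\end{lemma}

\begin{proof}
Suppose not, and list the non-zero integral polynomials as $G_1,G_2,\dots$. For each $j$ there is then a set $S_j$ of $j$ rational points with a common image $\mathbf b_j$, at none of which $G_1\cdots G_j$ vanishes. Let $F$ be the ultrapower of $\QQ$ with respect to a non-principal ultrafilter on $\NN$. We use the fact that a finite system of polynomial equations and inequations over $\QQ$ which is soluble in $F$ is soluble in $\QQ$.

The sequences in $\prod_jS_j$ define an infinite set $S\subset F^m$. Each point of $S$ has algebraically independent coordinates over $\QQ$, and all these points have the same image $\mathbf b$. Since $\Psi$ is dominant, the coordinates of $\mathbf b$ are algebraically independent too.

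Let $Y$ be a component of positive dimension of the Zariski closure of $S$ over $\overline F$. Then $S\cap Y$ is dense in $Y$, so $Y$ is defined over $F$. It lies in a component $V$ of $\Psi^{-1}(\mathbf b)$, and $V$ is defined over $\Omega_0=\overline{\QQ(\mathbf b)}$. Each point of $S$ has transcendence degree $m-l=\dim V$ over $\Omega_0$. Hence $Y$ lies in no proper closed subset of $V$ defined over $\Omega_0$. By Lemma \ref{L21}, $Y$ is of general type.

Now $Y$ is defined over a finitely generated subfield of $F$. As $\QQ$ is algebraically closed in $F$, this subfield is $\QQ(T)$ for a variety $T$ over $\QQ$. After shrinking $T$, a smooth projective model of $Y$ spreads out to a family $\mathscr Y\to T$ as in Lemma \ref{L22}. For every $n$, the $F$-points are dense in $Y^n$, and $Y^n$ is birational to the generic fibre of $\mathscr Y^n_T\to T$ extended to $F$. Thus every non-empty open subset of $\mathscr Y^n_T$ defined over $\QQ$ has an $F$-point, and hence a rational point. This contradicts Lemma \ref{L22}.
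\end{proof}

\section{Rational points: diagonal systems}

Let $k\ge3$, $r\ge2$ and $m=kr$. We consider a fixed system of forms
\begin{equation}\label{sys}
\Phi_i(\mathbf x)=\sum_{j=1}^mc_{ij}x_j^k\qquad(1\le i\le r)
\end{equation}
with integer coefficients. As is customary, we call it \emph{partitionable} if the columns of $(c_{ij})$ can be split into $k$ non-singular $r\times r$ blocks.

\begin{thm}\label{T31}
Assume {\rm(BL)}, and let \eqref{sys} be partitionable. Then there is a non-zero polynomial $G$ such that, uniformly for $\mathbf h\in\ZZ^r$ and $P\ge1$,
$$\#\{\mathbf x\in\ZZ^m\cap[1,P]^m:\ \Phi(\mathbf x)=\mathbf h,\ G(\mathbf x)\ne0\}\ll P^2.$$
\end{thm}

The exponent $2$ does not grow with $r$. We shall apply the theorem to $n$ disjoint copies of one system, at a cost of $P^{2/n}$ for each. An exponent of the same shape occurs in the account of \cite{DW} given in \cite{HY}, and we claim no originality for this device.

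\begin{proof}
Let $\mathbf h$ have algebraically independent coordinates, and let $X=\Phi^{-1}(\mathbf h)$, over $\Omega_0=\overline{\QQ(\mathbf h)}$. The map $\Phi$ is dominant, so its differential has rank $r$ everywhere on $X$, by generic smoothness. Hence $X$ is smooth, and the relation
$$\dd\Phi_1\wedge\dots\wedge\dd\Phi_r\wedge\omega=\dd x_1\wedge\dots\wedge\dd x_m$$
defines a regular, nowhere vanishing form $\omega$ of top degree on $X$. Since $X$ is the generic fibre, no $x_j$ vanishes on a whole component.

Let $I$ be the index set of one of the $k$ blocks. The corresponding Jacobian minor is a non-zero constant times $\prod_{j\in I}x_j^{k-1}$. Therefore, with a constant $c_I\ne0$,
\begin{equation}\label{omega}
\omega=c_I\,u_I\bigwedge_{j\notin I}\frac{\dd x_j}{x_j},\qquad\text{where}\quad
u_I=\frac{x_1\cdots x_m}{\prod_{j\in I}x_j^k}.
\end{equation}
The product of the $k$ functions $u_I$ is $1$.

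Let $\overline X$ be a desingularisation of the closure of $X$ in $\PP^m$ that is an isomorphism over $X$. Let $L$ be the pull-back of the hyperplane at infinity. This is an effective divisor with support $\overline X\setminus X$. Along any component of $L$, at least one $u_I$ has non-negative order, while a wedge product of logarithmic differentials has at most a simple pole. By \eqref{omega}, the divisor $E=\operatorname{div}\omega+L$ is therefore effective.

Now let $V\subset\overline X$ be the preimage of the intersection of two general hyperplanes $\ell_1(\mathbf x)=t_1$ and $\ell_2(\mathbf x)=t_2$. By Bertini's theorem, $V$ is non-empty and smooth of codimension $2$, and none of its components lies in the support of $E+L$. Adjunction gives
$$K_V\sim(K_{\overline X}+2L)|_V\sim E|_V+L|_V.$$
Each component of $V$ maps birationally to its image in $\PP^m$, so $L$ is big on it. Hence each component is of general type.

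Here ``general'' means that $(\ell_1,\ell_2,t_1,t_2)$ lies in a certain non-empty open set defined over $\Omega_0$. Integer vectors are Zariski dense. We may therefore fix linear forms $\ell_1,\ell_2$ with integer coefficients such that the condition holds when $t_1,t_2$ are algebraically independent over $\Omega_0$. Then $\Psi=(\Phi,\ell_1,\ell_2)$ satisfies the hypotheses of Lemma \ref{L23}. On the integer points of $[1,P]^m$ the pair $(\ell_1,\ell_2)$ takes $O(P^2)$ values, and the theorem follows.
\end{proof}

\section{Integral points: large exponents}

This section and the next do not use (BL). We quote the determinant method in the following form (Marmon \cite{M}). \emph{If $Y\subset\Aff^m$ is a variety of dimension $j\ge1$ and degree $d$, then its integer points in $[1,P]^m$ lie on $O(P^{jd^{-1/j}+\eps})$ hypersurfaces of degree $O(1)$ that do not contain $Y$. The constants depend only on $m$, $d$ and $\eps$.} We may allow $Y$ to be defined over $\overline\QQ$, because its rational points lie on all its conjugates. Salberger and Wooley \cite{SW} iterate estimates of this kind for diagonal equations, and we do the same.

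\begin{lemma}\label{L41}
Let $2\le s\le k/2$ and $\Phi=\sum_{i=1}^s(x_i^k-y_i^k)$. There is a non-zero polynomial $G$ such that, uniformly in $h\in\ZZ$, the equation $\Phi=h$ has $O(P^{\theta(k,s)+\eps})$ integer solutions in $[1,P]^{2s}$ with $G\ne0$.
\end{lemma}

\begin{proof}
Put $m=2s$ and $D=k-m+2$. Let $V\subset\PP^m$ be the closure of the hypersurface $\Phi=1$, over $\overline\QQ$. It is smooth, with canonical bundle $\mathscr O(k-m-1)$.

The irreducible curves on $V$ of degree less than $D$ form finitely many algebraic families. Suppose that one of these covers a dense subset of $V$, and let its generic member have degree $d$ and geometric genus $g$. Lemma \ref{L21} and the genus bound for a plane projection give
$$(k-m-1)d\le2g-2\le d(d-3).$$
Thus $d\ge D$, which is false. So all these curves lie in a closed set $V'\subset V$ of dimension at most $m-2$. Taking linear sections, we see that $V'$ contains every subvariety of $V$ of positive dimension and degree less than $D$.

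The cone over $V'\cap\Aff^m$ with vertex at the origin has dimension at most $m-1$. Let $G_0\ne0$ vanish on it, and put $G=G_0\Phi$. We may suppose that $h\ne0$, and then the hypersurface $\Phi=h$ is a dilate of $\Phi=1$. Hence any of its subvarieties of positive dimension that contains a point with $G\ne0$ has degree at least $D$.

Apply the quoted theorem to $\Phi=h$, then to each component of each resulting intersection, and so on. At each stage discard the components on which $G$ vanishes identically. By B\'ezout's theorem, each intersection has $O(1)$ components, all of bounded degree. The step from dimension $j$ to dimension $j-1$ multiplies the number of varieties by $O(P^{jD^{-1/j}+\eps})$. After $m-1$ steps only points remain, and the lemma follows from \eqref{theta}.
\end{proof}

\section{A differenced Weyl sum}

Let $k\ge4$ and $\sigma$ be as in Theorem \ref{T4}, and note that $k\sigma\le1$. Fix $\eta$ with $0<\eta<\sigma$, let $P$ be a large real number, and put
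\begin{equation}\label{HN}
H=P^{\sigma-\eta},\qquad N=HP^{k-1}.
\end{equation}
Then $H^k\le P^{1-4\eta}$. With $\Delta(x,h)=(x+h)^k-x^k$, define
$$F(\alpha)=\sum_{1\le h\le H}\ \sum_{\substack{P<x\le2P\\(x,h)=1}}e(\alpha\Delta(x,h)).$$
For each real $\alpha$ there is at most one coprime pair $a,q$ with
\begin{equation}\label{maj}
1\le q\le P,\qquad|q\alpha-a|\le P^{-2}.
\end{equation}
Put $\Upsilon(\alpha)=(q+N|q\alpha-a|)^{-1}$ if this pair exists, and $\Upsilon(\alpha)=0$ otherwise. We bound $F$ in terms of $\Upsilon$, and begin with a complete sum.

\begin{lemma}\label{L51}
If $(a,q)=1$ and $b\in\ZZ$, then
$$w(b):=\frac1{q^2}\sum_{\substack{x,y\bmod q\\(x,y,q)=1}}e\Big(\frac{a(y^k-x^k)-b(y-x)}q\Big)\ll q^{\eps-1}.$$
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, it suffices to show that the double sum is $O(p^t)$ when $q=p^t$. Let $\phi(x)=ax^k-bx$. Let $S^*$ and $S^0$ be the sums of $e(\phi(x)/p^t)$ over the units and the non-units modulo $p^t$, respectively. The double sum is $|S^*|^2+2\operatorname{Re}S^*\overline{S^0}$. For $t=1$, Weil's bound suffices.

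Let $t\ge2$ and $v=\lfloor t/2\rfloor$. We may suppose that $p^v\nmid k$, since otherwise $p^t\le k^3$. The sum over a residue class modulo $p^{t-v}$ vanishes unless $kax^{k-1}\equiv b\bmod p^v$. This congruence cannot have both a unit and a non-unit solution, so $S^*\overline{S^0}=0$. It has $O(1)$ unit solutions $x_0$ modulo $p^v$, and each contributes at most $p^{t-v}$ to $|S^*|$. This is $O(p^{t/2})$ if $t$ is even or $p\le k$. In the remaining case, put $x=x_0+p^vz$. Since $p\nmid\binom k2ax_0$, the contribution is $p^v$ times a quadratic Gauss sum of modulus $p^{1/2}$.
\end{proof}

\begin{lemma}\label{L52}
Uniformly in $\alpha$, one has $F(\alpha)\ll P^{1+\eps}(1+H\Upsilon(\alpha))$.
\end{lemma}

\begin{proof}
By M\"obius inversion,
$$F(\alpha)=\sum_{h\le H}\sum_{d\mid h}\mu(d)T(d,h),\qquad
T(d,h)=\sum_{P/d<y\le2P/d}e(\alpha\Delta(dy,h)).$$
Here $\Delta(dy,h)$ is $hd^{k-1}$ times an integral polynomial in $y$ with leading term $ky^{k-1}$. Call the pair $(d,h)$ \emph{large} if $|T(d,h)|>2P/H$.

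We use the following theorem of Baker (\cite[Theorem 5.1]{B1} and \cite[Theorem 4]{B2}). \emph{Let $Y$ be large in terms of $k$ and $\eps$, and let $\phi(y)=\gamma y^{k-1}+\cdots$ be a real polynomial with $|\sum_{y\le Y}e(\phi(y))|\ge U\ge Y^{1-\sigma+\eps}$. Then there are integers $u,c$ with $1\le u\le Y^\eps(Y/U)^{k-1}$ and $|u\gamma-c|\le Y^\eps U^{1-k}$.} For a large pair this applies with $U=P/H$, $\eps=\eta/2$, and $Y$ one of $\lfloor P/d\rfloor$ and $\lfloor2P/d\rfloor$. We obtain
\begin{equation}\label{bak}
u\le P^\eta(2H/d)^{k-1},\qquad|ukhd^{k-1}\alpha-c|\le P^\eta(H/P)^{k-1}.
\end{equation}
Thus $ukhd^{k-1}\le P$, and the fraction $c/(ukhd^{k-1})$, in lowest terms, satisfies \eqref{maj}. If \eqref{maj} has no solution, then no pair is large, and $F(\alpha)\ll P\log P$.

Now suppose that \eqref{maj} holds, and put $\beta=\alpha-a/q$. Let $V(d,h)$ be the mean value of the periodic function $y\mapsto e(a\Delta(dy,h)/q)$. Write
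$$J(h)=\int_P^{2P}e(\beta\Delta(\xi,h))\,\dd\xi,\qquad T^*(d,h)=d^{-1}V(d,h)J(h),$$
$$r=q/(q,hd^{k-1}),\qquad R=r(1+hP^{k-1}|\beta|).$$
The periodic function has period $r$, so partial summation gives $T-T^*\ll R$. Hua's estimate \cite[Theorem 7.1]{Va} and the first derivative test give
\begin{equation}\label{VJ}
V(d,h)\ll r^{\eps-1/(k-1)},\qquad J(h)\ll P(1+hP^{k-1}|\beta|)^{-1}.
\end{equation}

We claim that $T-T^*\ll P^{1+\eps}/H$. This is clear if $R\le P/H$. Otherwise $R>P^{4\eta}H^{k-1}$, and \eqref{VJ} shows that $T^*\ll P^{1+\eps}/H$. If the pair were large, we would have $c/(ukhd^{k-1})=a/q$. Then $r\mid uk$, and \eqref{bak} would give $R\ll P^\eta H^{k-1}$. So the pair is not large, and the claim follows.

The sum $\sum_{d\mid h}\mu(d)d^{-1}V(d,h)$ is the mean value over $x$ of $1_{(x,h)=1}\,e(a\Delta(x,h)/q)$. By the Chinese remainder theorem it equals
$$\sum_{\substack{d\mid h\\(d,q)=1}}\frac{\mu(d)}d\ \cdot\ \frac1q\sum_{\substack{x\bmod q\\(x,h,q)=1}}e\Big(\frac{a\Delta(x,h)}q\Big).$$
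The second factor has the Fourier expansion $\sum_{b\bmod q}w(b)e(bh/q)$. Hence
\begin{equation}\label{main}
F(\alpha)=\sum_{\substack{d\le H\\(d,q)=1}}\frac{\mu(d)}d\sum_{b=0}^{q-1}w(b)\sum_{l\le H/d}e\Big(\frac{bdl}q\Big)J(dl)+O(P^{1+\eps}).
\end{equation}
By \eqref{VJ} and Lemma \ref{L51}, the terms with $b=0$ contribute $O(HP^{1+\eps}\Upsilon(\alpha))$. For real $h\in[1,H]$ we have
$$J'(h)=\int_P^{2P}\frac{(\xi+h)^{k-1}}{(\xi+h)^{k-1}-\xi^{k-1}}\,\frac{\partial}{\partial\xi}e(\beta\Delta(\xi,h))\,\dd\xi.$$
The quotient is monotonic in $\xi$ and is $O(P/h)$, so integration by parts gives $J'(h)\ll P/h$. For $b\ne0$, the sum over $l$ in \eqref{main} is therefore $O(\|bd/q\|^{-1}P\log P)$. By Lemma \ref{L51}, these terms contribute $O(P^{1+\eps})$ in total.
\end{proof}

\section{Trees and sumsets}

We now turn counts of solutions into lower bounds for sumsets. The next lemma extends the walk count of \cite[Section 2]{HY}. Counting trees with prescribed leaves is a familiar device in extremal graph theory; see \cite{BC}.

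Fix a forest with $f$ edges, with a root in each component, and with $r$ marked vertices. Attach two variables $x_i,y_i$ to the $i$-th edge. For a vertex $v$ put $\Phi_v=\sum(x_i^k-y_i^k)$, summed over the edges on the path from $v$ to its root.

\begin{lemma}\label{L61}
Suppose that there are a non-zero polynomial $G$ and a number $\theta$ such that, uniformly in the integers $h_v$, the system $\Phi_v=h_v$ {\rm(}$v$ marked{\rm)} has $O(P^\theta)$ integer solutions in $[1,P]^{2f}$ with $G\ne0$. Then
\begin{equation}\label{fin}
\Theta(\mathscr Z,P)\gg\min\big(PZ,\ P^{2-\theta/f}Z^{1-r/f}\big),
\end{equation}
and
\begin{equation}\label{den}
\delta_k\ge\min\Big(\delta+\frac1k,\ \frac1k\Big(2-\frac\theta f\Big)+\Big(1-\frac rf\Big)\delta\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Theta=\Theta(\mathscr Z,P)$, $K=PZ/(4\Theta)$ and $g=\max(1,\deg G)$. If $K\le2g$, then $\Theta\gg PZ$. So suppose that $K>2g$. Since $\Theta\ge Z$, we also have $P/4>2g$.

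Form a bipartite graph with $\mathscr Z$ on the left and the sumset on the right. Join $z$ to $z+x^k$ by an edge labelled $x$, for $1\le x\le P$. There are $PZ$ edges, and the labels at any one vertex are distinct. Repeatedly delete left vertices of degree less than $P/4$ and right vertices of degree less than $K$. At most $PZ/2$ edges are lost, so a non-empty graph remains. Fix a left vertex $z_0$ in it.

Place every root at $z_0$, and treat the edges of the forest one at a time, moving away from the roots. If the $i$-th edge starts at a vertex placed at $z$, follow an edge of the remaining graph from $z$ to the right, and then one back to the left. Call their labels $x_i$ and $y_i$, and place the end of the $i$-th edge at $z+x_i^k-y_i^k$. At each choice we require that $G$ remains a non-zero polynomial in the variables not yet chosen. This excludes at most $g$ labels, and so leaves at least $P/8$ choices for $x_i$ and $K/2$ for $y_i$.

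We obtain at least $(PK/16)^f$ distinct tuples with $G\ne0$, and for each of them $z_0+\Phi_v\in\mathscr Z$ for all $v$. There are at most $Z^r$ possibilities for the values $\Phi_v$ at the marked vertices. Hence $(PK)^f\ll Z^rP^\theta$, and this is \eqref{fin}.

For \eqref{den}, take $\mathscr Z=\mathscr A\cap[1,N]$ and $P=\lfloor N^{1/k}\rfloor$, where $N$ runs through an unbounded sequence with $Z\ge N^{\delta-\eps}$. The numbers counted by $\Theta$ lie in $\mathscr B_k\cap[1,2N]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Take three paths with $1$, $\lfloor(k-1)/2\rfloor$ and $\lceil(k-1)/2\rceil$ edges, and join them at a common end. This tree has $k$ edges. Make one leaf the root, and mark the other two. For $k=3$ the resulting system is \eqref{pair}.

In general the coefficient matrix has $2k$ columns. These are $\pm(1,1)$, $\pm(1,0)$ or $\pm(0,1)$, according to the path from which they come, and each path supplies at most $k$ columns. List the columns path by path, and pair the $i$-th with the $(i+k)$-th for $1\le i\le k$. The two columns in a pair come from different paths, so they are independent. Thus the system is partitionable.

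The system attached to $n$ disjoint copies of the tree is then partitionable as well. By Theorem \ref{T31}, Lemma \ref{L61} applies with $f=nk$, $r=2n$ and $\theta=2$. Since $n$ is arbitrary and $\delta_k\le\delta+1/k$, Theorem \ref{T2} follows. Theorem \ref{T1} is the case $k=3$.
\end{proof}

No other forest takes Lemma \ref{L61} beyond $\delta=\frac12$ in \eqref{conj}. Averaging over the $h_v$ shows that $\theta\ge\max(0,2f-kr)$. The bound \eqref{den} reaches $\delta+1/k$ only when $k\delta\le(f-\theta)/r$, and the right hand side is then at most $k/2$.

\begin{proof}[Proof of Theorem \ref{T3}]
Take a path with $s$ edges, rooted at one end and marked at the other. By Lemma \ref{L41}, we may use \eqref{den} with $f=s$, $r=1$ and $\theta=\theta(k,s)+\eps$. This gives \eqref{conj} for $k\delta\le s-\theta(k,s)$.

The number $\theta(k,2)$ decreases with $k$, and
$$\theta(69,2)=67^{-1}+2\cdot67^{-1/2}+3\cdot67^{-1/3}<0.998.$$
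Hence $\lambda_k>1$ for $k\ge69$. For large $k$, take $s=\lfloor\log k/(2\log\log k)\rfloor$. Then $(k-2s+2)^{1/(2s)}\ge\frac12\log k$, and so $\theta(k,s)\le4s^2/\log k=o(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $N$ be large, and such that $\mathscr Z=\mathscr A\cap[1,N]$ has $Z\ge N^{\delta-\eps}$ elements. Define $P$ and $H$ by \eqref{HN}, and put $S(\alpha)=\sum_{z\in\mathscr Z}e(\alpha z)$. Let $M$ be the number of solutions of $p_1^k+z_1=p_2^k+z_2$ with $z_i\in\mathscr Z$ and primes $p_i\in(P,2P]$. If $h=p_2-p_1$ is positive, then $h\le H$ and $(p_1,h)=1$. Hence
$$M\le2PZ+2\int_0^1F(\alpha)|S(\alpha)|^2\,\dd\alpha.$$
Br\"udern's pruning lemma \cite[Lemma 2]{Br} gives
$$\int_0^1\Upsilon(\alpha)|S(\alpha)|^2\,\dd\alpha\ll N^{\eps-1}(PZ+Z^2).$$
By Lemma \ref{L52} and Parseval's identity, $M\ll P^{1+\eps}Z+P^{2-k+\eps}Z^2$.

There are $\gg PZ/\log P$ pairs $(p,z)$. By Cauchy's inequality, the sums $p^k+z$ take $\gg P^{-\eps}\min(PZ,P^k)$ distinct values, all of size $O(P^k)$. Therefore
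$$k\delta_k\ge\min\big(k,\ 1+(k-1+\sigma-\eta)\delta\big),$$
and we let $\eta$ tend to $0$.
\end{proof}

\end{document}
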